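\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\cone}{Cone}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\E{\mathcal{E}}\def\Hc{\mathcal{H}}
\def\K{\mathcal{K}}\def\Oc{\mathcal{O}}\def\Pc{\mathcal{P}}\def\Sc{\mathcal{S}}
\def\sG{\mathsf{G}}\def\sI{\mathsf{I}}\def\sK{\mathsf{K}}\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}\def\sT{\mathsf{T}}
\def\HH{\mathbb{H}}\def\two{\mathbf{2}}\def\bE{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
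\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title[Powers of the twist and uniqueness of convolutions]{Powers of the twist and uniqueness of convolutions\\ for complexes of adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an enhanced functor with a right adjoint $R$. Anno and Logvinenko lifted the complex $FR\to FRFR\to FR\to\id$ to a twisted complex whose convolution is the square of the twist $T$ of $F$. For every $n$ we write down a complex with $2^n$ terms, the fewest possible, which is theirs for $n=2$. We prove that it has exactly one lift up to equivalence and that all its Postnikov systems compute $T^n$. More generally, we determine which complexes of powers of $FR$, with differentials built from the unit and the counit, have a unique convolution for every $F$. They are those for which two explicit complexes of vector spaces each have cohomology in at most two adjacent degrees. For spherical $F$ we prove the same criterion for complexes involving both adjoints.
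\end{abstract}

\maketitle

\section{Introduction}

A complex of objects in a triangulated category is totalised by taking repeated cones. The choices involved form a Postnikov system and the result is its convolution. In a DG-enhancement these choices amount to a lift of the complex to a twisted complex in the sense of Bondal and Kapranov \cite{BK}. A lift need not exist, and two lifts can have different convolutions. Thus to compute a functor from a complex of simpler functors one usually has to keep track of a specific system of higher homotopies.

Let $\A$ and $\B$ be DG-categories over a field $k$. Let $F\colon D(\A)\to D(\B)$ be given by a $\B$-perfect bimodule, let $R$ be its right adjoint, and let $\act\colon\id\to RF$ and $\tr\colon FR\to\id$ be the unit and the counit. The \emph{twist} $T$ of $F$ is the cone of $\tr$. In \cite[Theorems 4.2 and 4.3]{AL21} Anno and Logvinenko gave explicit homotopies which lift
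\begin{equation}\label{eqn-AL}
FR\xrightarrow{F\act R}FRFR\xrightarrow{FR\tr-\tr FR}FR\xrightarrow{\tr}\id
\end{equation}
to a twisted complex, and proved that the convolution of this lift is $T^2$. They then described four Postnikov systems which it induces. In this paper we extend their theorem to all powers of $T$ and to all lifts, and find exactly how far the resulting uniqueness goes.

Write $G=FR$ and $\Delta=F\act R$. In Defn.~\ref{defn-Kn} we construct a complex $\sK_n(G)$ with one copy of $G^j$ for each sequence of positive integers $(c_1,\dots,c_j)$ of sum at most $n$. The complex $\sK_2(G)$ is \eqref{eqn-AL}, and $\sK_3(G)$ has the form
\[ G\to G^2\oplus G^2\to G^3\oplus G\to G^2\to G\to\id. \]

\begin{theorem}[cf.~Theorems \ref{thm-powers} and \ref{thm-Kn}]\label{thm-intro-powers}
For every $n\geq0$ the complex $\sK_n(G)$ lifts to a twisted complex. Any two lifts are related by an equivalence, which is unique up to homotopy. The convolution of every lift, and of every Postnikov system on $\sK_n(G)$, is isomorphic to $T^n$.
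\end{theorem}

The uniqueness is new already for $n=2$. It says that whichever homotopies make \eqref{eqn-AL} into a twisted complex, the result is isomorphic to the one in \cite{AL21}.

Next we ask for which complexes such a statement is true. A \emph{formal complex} $X$ is a bounded complex of sums of powers of $G$, or of their summands, whose differentials are linear combinations of maps built from $\tr$ and $\Delta$ and square to zero by the comonad axioms. It can be evaluated on any comonad. In particular, for a finite set $S$ we get a complex of vector spaces $X(S)$: replace $G^j$ by $k[S^j]$, let $\tr$ delete a coordinate and let $\Delta$ repeat one. Write $\two=\{0,1\}$.

\begin{theorem}[cf.~Theorems \ref{thm-criterion} and \ref{thm-all-lift}]\label{thm-intro-criterion}
Let $X$ be a formal complex. Then $X(FR)$ always lifts to a twisted complex, and the following are equivalent:
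\begin{enumerate}
\item Each of $X(\emptyset)$ and $X(\two)$ has cohomology in at most two adjacent degrees.
\item For every $F$, any two lifts of $X(FR)$ are equivalent.
\item For every $F$, all convolutions of $X(FR)$ are isomorphic.
\item For every spherical $F$, all convolutions of $X(FR)$ are isomorphic.
\end{enumerate}
\end{theorem}

We also show that $X$ computes $T^n$ for every $F$ if and only if $X(\emptyset)\simeq k$ and $X(\two)\simeq k[n]$. For \eqref{eqn-AL} this comes down to finding the cohomology of a complex $k^2\to k^4\to k^2\to k$. It follows that no formal complex of powers of $G$ computing $T^n$ has fewer terms than $\sK_n$.

These results hold for any comonad in the homotopy category of a monoidal DG-category. Its axioms need only hold up to homotopy, with no higher coherence. Hence they also cover the three other complexes in \cite{AL21}, built from $RF$, $LF$ and $FL$, where $L$ is the left adjoint of $F$.

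Finally, we consider \emph{mixed} complexes, whose terms are words in both $FR$ and $FL$.

\begin{theorem}[cf.~Theorem \ref{thm-mixed}]
A mixed complex $X$ has a unique convolution for every spherical $F$ if and only if each of $X(\emptyset)$ and $X(\two)$ has cohomology in at most two adjacent degrees. If $X(\emptyset)\simeq k$ and $X(\two)\simeq k[n]$ for some $n\in\mathbb{Z}$, this convolution is $T^n$.
\end{theorem}

For non-spherical $F$ this criterion fails, see Example \ref{exmpl-nonspherical}, and we do not classify mixed complexes in that generality.

The classical uniqueness criteria \cite[Lemma 1.5]{Orl}, \cite[Prop.~8.3]{CK} require negative Exts between the terms to vanish, which we cannot assume here. The closest earlier result is \cite{AL22}, which proves that any three-term complex $FY\to FR\xrightarrow{\tr}\id$ has a unique convolution. Our argument extends theirs to complexes of any length, cf.~Prop.~\ref{prps-resolutions}. Its tools are standard: the inductive construction of twisting cochains of Toledo and Tong \cite{TT}, and relative projectivity as in \cite{EM} and \cite{Chr}.

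For a comonad which comes from an adjunction, the existence of \emph{one} preferred lift with the expected convolution can be extracted from the literature. An adjunction can be made homotopy coherent \cite{RV}, and the partial totalisations of a coherent bar construction are expressed through powers of the twist \cite[\S2.1]{MNN}, \cite{GHM}. Hogancamp \cite{Hog} compares bar complexes with powers of $\cone(G\to\id)$ over additive monoidal categories. Gammage, Hilburn and Mazel-Gee \cite{GHM} and Abell\'an and G\"odicke \cite{AG} describe the universal spherical adjunction by filtered objects, and \S\ref{section-spherical} uses an elementary version of their model. These works do not address arbitrary lifts. By Theorem \ref{thm-intro-criterion}, other lifts can have other convolutions.

\subsection{The layout of the paper}
In \S\ref{section-prelim} we recall the obstruction theory of twisted complexes. In \S\ref{section-formal} we decompose formal complexes and bound their obstruction groups. In \S\ref{section-uniqueness} we prove the uniqueness criterion and in \S\ref{section-powers} we apply it to the powers of $T$. In \S\ref{section-spherical} we treat mixed complexes.

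\section{Preliminaries}\label{section-prelim}

Let $k$ be a field. All categories and functors are $k$-linear. Complexes are graded cohomologically, and are bounded unless stated otherwise. Throughout, $\E$ is a pretriangulated DG-category and $\Hc=H^0(\E)$. We write $\homm^*(U,V)$ for the cohomology of $\homm_\E(U,V)$.

\subsection{Lifts of complexes}

All our twisted complexes $\bE=(E^i,\delta)$ are one-sided, with the sign conventions of \cite[\S2.2]{AL21}. A component $E^i\to E'^{\,i+r}$ of a map $\phi$ has \emph{length} $r$, and $\phi_r$ denotes the sum of such components. Thus $\delta=\delta_1+\delta_2+\dots$ and $d\delta+\delta^2=0$, where $d$ is the differential of $\E$ with the signs due to the shifts. The differential of a map is $D\phi=d\phi+[\delta,\phi]$. A map is \emph{one-sided} if it has no components of negative length.

The maps $\delta_1$ make the $E^i$ into a complex in $\Hc$, the \emph{underlying complex} of $\bE$. If $\phi$ is closed, one-sided and of degree $0$, then $\phi_0$ induces a chain map of the underlying complexes.

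\begin{defn}
A \emph{lift} of a complex $E$ in $\Hc$ is a twisted complex over $\E$ with an isomorphism of its underlying complex to $E$. An \emph{equivalence} of lifts is a closed one-sided map of degree $0$ which induces $\id_E$.
\end{defn}

For complexes $E,E'$ in $\Hc$ let $\HH^r(E,E')$ be the $r$-th cohomology of the Hom-complex
\[ \dots\to\bigoplus_i\homm^*(E^i,E'^{\,i+r})\to\bigoplus_i\homm^*(E^i,E'^{\,i+r+1})\to\dots \]
It depends only on the classes of $E$ and $E'$ in the homotopy category $K^b(\Hc)$. Filtering by the terms of $E$, we see that
\begin{equation}\label{eqn-filter}
\HH^r(E,E')\neq0\quad\Longrightarrow\quad H^{i+r}\bigl(\homm^*(E^i,E')\bigr)\neq0\ \text{ for some }i.
\end{equation}

\begin{lemma}\label{lemma-obstruction}
Let $E,E'$ be complexes in $\Hc$ and let $f\colon E\to E'$ be a chain map.
\begin{enumerate}
\item If $\HH^r(E,E)=0$ for $r\geq3$, then $E$ has a lift. Its terms and its component $\delta_1$ can be prescribed.
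\end{enumerate}
Let $\bE$ and $\bE'$ be lifts of $E$ and $E'$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\HH^r(E,E')=0$ for $r\geq2$, then $f$ is induced by a closed one-sided map $\phi\colon\bE\to\bE'$ of degree $0$. Its component $\phi_0$ can be prescribed.
\item If $\HH^r(E,E')=0$ for $r\geq1$, then up to homotopy $\phi$ depends only on the homotopy class of $f$.
\item If $f$ is a homotopy equivalence, then so is any such $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be homogeneous, with no components of length less than $r$, and with $d\psi+[\delta,\psi]=0$. In lengths $r$ and $r+1$ this equation says that $d\psi_r=0$ and that $\psi_r$ defines a cocycle of the Hom-complex. If its class in $\HH^r$ vanishes, then
\begin{equation}\label{eqn-step}
\psi_r=[\delta_1,\chi]+d\chi',\qquad d\chi=0,
\end{equation}
for some $\chi$ of length $r-1$ and $\chi'$ of length $r$. Each induction below terminates because the complexes are bounded.

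(1): Choose closed $\delta_1$ representing the differential of $E$, and $\delta_2$ with $d\delta_2+\delta_1^2=0$. For any $\delta$ of degree $1$ the element $\psi=d\delta+\delta^2$ satisfies $d\psi+[\delta,\psi]=0$. If $\psi$ starts in length $r\geq3$, solve \eqref{eqn-step} and replace $\delta$ by $\delta-\chi-\chi'$. This preserves $\delta_1$. As $2(r-1)>r$, the new $\psi$ starts in length greater than $r$.

(2): Choose closed $\phi_0$ representing $f$. As $f$ is a chain map, there is $\phi_1$ with $d\phi_1+[\delta_1,\phi_0]=0$. If $\psi=D\phi$ starts in length $r\geq2$, solve \eqref{eqn-step} and replace $\phi$ by $\phi-\chi-\chi'$.

(3): It suffices to show that $\phi$ is a boundary when $f$ is null-homotopic. We can solve \eqref{eqn-step} for $\psi=\phi$ and $r=0$. Subtract $D(\chi+\chi')$ from $\phi$ and repeat for $r=1,2,\dots$.

(4): For $Z\in\E$ the map $\homm(Z,\bE)\to\homm(Z,\bE')$ respects the finite filtrations by terms, and is an isomorphism on the second pages of their spectral sequences. So it is a quasi-isomorphism. The same then holds for any twisted complex $Z$, and the claim follows by Yoneda.
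\end{proof}

\noindent\textbf{NB:} Suppose two lifts have the same terms, identified with those of $E$ in the same way. In (2) we can then take $\phi_0=\id$, so that $\phi$ is an isomorphism of twisted complexes.

\subsection{Postnikov systems}

We use Postnikov systems in the general sense of \cite[\S2.4]{AL21}. One replaces any two adjacent terms by their cone, lifts the neighbouring differentials to get a shorter complex, and repeats. We normalise the convolution so that a single object $U$ in degree $i$ gives $U[-i]$. By \emph{loc.~cit.} a lift of $E$ induces, for any order of taking cones, a Postnikov system with the same convolution. The converse is well known, and is proved for three terms in \cite[Lemma 2.5]{AL22}.

\begin{lemma}\label{lemma-postnikov}
The convolution of any Postnikov system on $E$ is isomorphic to that of a lift of $E$.
\end{lemma}

\begin{proof}
Work in the pretriangulated hull of $\E$, where cones exist strictly. We prove by induction on the number of terms that the lift exists for any choice of objects representing the terms of $E$. Suppose the system starts with the cone of $f_i\colon E^i\to E^{i+1}$. Represent $f_i$ by a closed map, and identify the exact triangle in the system with the standard triangle of its cone. By induction, the shorter complex has a lift which has this cone as a term and has the required convolution.

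Now write the cone as its two summands. This gives a twisted complex on the objects $E^j$ with the same convolution. Its length one components into $E^i$ and out of $E^{i+1}$ are the compositions of the lifted differentials with the maps of the triangle. So they represent $\pm f_{i-1}$ and $\pm f_{i+1}$, and the other length one components represent the remaining $\pm f_j$. Changing the signs of the differentials does not change the isomorphism class of a complex.
\end{proof}

We can therefore speak of the \emph{convolutions} of $E$ without specifying which notion is meant.

\subsection{Comonads and their twists}

From now on $\Hc$ is idempotent complete. We fix a DG-functor $\E\otimes\E\to\E$, written $(U,V)\mapsto UV$, which makes the graded category $H^*(\E)$ monoidal with unit $\id$. It extends to twisted complexes. The product of lifts of $E$ and $E'$ is a lift of the product complex $EE'$, and its convolution is the product of the convolutions.

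\begin{defn}
A \emph{comonad} is a comonoid $(G,\Delta,\tr)$ in $\Hc$. Its \emph{twist} $T$ is the convolution of a lift of $G\xrightarrow{\tr}\id$, with $\id$ in degree $0$, and $p\colon\id\to T$ is the natural map. An object is \emph{$G$-projective} if it is a summand of $GY$ for some $Y\in\Hc$.
\end{defn}

The main example is the bar category of $\B$-$\B$-bimodules with the product $\overline{\otimes}$, for which $\Hc=D(\B\text{-}\B)$ \cite[\S3]{AL21}. If $F$ is given by a $\B$-perfect bimodule, then $G=FR$ is a comonad \cite[\S4.2]{AL21}. When the bimodule is also $\A$-perfect, $LF$ is a comonad in $D(\A\text{-}\A)$. The monads $RF$ and $FL$ are comonads in the opposite categories. Their twists there are the co-twist $C=\cone(\id\to RF)[-1]$ and the dual twist $T'=\cone(\id\to FL)[-1]$.

A functor given by an $\A$- and $\B$-perfect bimodule is \emph{spherical} if $T$ and $C$ are autoequivalences. In this case $T'\simeq T^{-1}$ and the natural compositions
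\begin{equation}\label{eqn-spherical}
R\to RFL\to CL[1]\qquad\text{and}\qquad LT[-1]\to LFR\to R
\end{equation}
are isomorphisms \cite[Theorem 5.1 and \S5]{AL17}.

\section{Formal complexes}\label{section-formal}

\subsection{Decomposition into bars}

Let $\Pc$ be the free additive monoidal category on a comonoid $\sG$. Its objects are finite sums of the powers $\sG^n$. A basis of $\homm(\sG^n,\sG^m)$ is given by the order preserving maps $\{1,\dots,m\}\to\{1,\dots,n\}$ \cite[\S VII.5]{Mac}. Let $\Pc^\natural$ be its idempotent completion. Any comonad $G$ defines a monoidal functor $\Pc^\natural\to\Hc$. So does the comonoid $k[S]$ in vector spaces, where $S$ is a finite set, $\Delta(s)=s\otimes s$ and $\tr(s)=1$.

\begin{defn}
A \emph{formal complex} $X$ is a bounded complex over $\Pc^\natural$. Its images under these functors are denoted by $X(G)$ and $X(S)$. Its \emph{width} $w(X)$ is the largest $i'-i$ such that $H^i(X(S))\neq0\neq H^{i'}(X(S))$ for $S=\emptyset$ or for $S=\two$. If both complexes are acyclic, we set $w(X)=0$.
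\end{defn}

The $\sG^n$ form an augmented simplicial object. Its face $d_i$ applies $\tr$ to the $i$-th factor and its degeneracies apply $\Delta$. The unbounded \emph{bar complex} has $\sG^n$ in degree $-n$ and the differential $b=\sum_{i=1}^n(-1)^{n-i}d_i$.

The Dold--Kan correspondence holds in any idempotent complete additive category \cite[Theorem 1.2.3.7]{Lur}. By it, the bar complex has as a direct summand the normalised complex
\[ \sN\colon\quad\dots\xrightarrow{\partial}\sN_2\xrightarrow{\partial}\sN_1\xrightarrow{\partial}\sN_0=\id, \]
where $\sN_n$ is the quotient of $\sG^n$ by the degeneracies. Each $\sG^n$ is a finite sum of objects $\sN_j$.

\begin{lemma}\label{lemma-homs}
The space $\homm(\sN_j,\sN_l)$ has basis $\id$ if $l=j$, has basis $\partial$ if $l=j-1$, and is zero otherwise.
\end{lemma}

\begin{proof}
A functor $V$ from $\Pc^\natural$ to vector spaces is an augmented simplicial vector space. By Dold--Kan, $V\mapsto V(\sN)$ is an equivalence onto complexes in degrees $\leq0$, not necessarily bounded. By Yoneda, $\homm(\sN_j,-)$ corepresents $V\mapsto V(\sN_j)$. Hence $\homm(\sN_j,\sN)$ is the complex $k\xrightarrow{\sim}k$ in degrees $-j,-j+1$ if $j\geq1$, and is $k$ in degree $0$ if $j=0$.
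\end{proof}

In particular, the $\sN_j$ have local endomorphism rings, so every object of $\Pc^\natural$ is a finite sum of them. For $0\leq a\leq b$ define the \emph{bar}
\[ \sI_{a,b}=(\sN_b\to\dots\to\sN_a),\qquad\text{with $\sN_j$ in degree $-j$.} \]

\begin{lemma}\label{lemma-bars}
Every formal complex is isomorphic to a direct sum of shifts of bars and of complexes $\sN_j\xrightarrow{\id}\sN_j$.
\end{lemma}

\begin{proof}
A non-zero component $\sN_j\to\sN_j$ of the differential is invertible, and splits off a summand of the second kind. So assume there are none. Write the term of degree $i$ as $\bigoplus_jV_{i,j}\otimes\sN_j$. By Lemma \ref{lemma-homs} the differential is $\partial$ tensored with linear maps $V_{i,j}\to V_{i+1,j-1}$. The complex is thus a direct sum over the values of $i+j$. Each summand is described by a finite chain of linear maps between finite-dimensional spaces. Such a chain is a direct sum of chains of the form $k=\dots=k$, and these give shifted bars.
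\end{proof}

\begin{lemma}\label{lemma-hom-bars}
In $K^b(\Pc^\natural)$ the space $\homm(\sI_{0,a},\sI_{0,b}[r])$ is zero unless $r=0$ and $a\leq b$. In that case evaluation at $\emptyset$ identifies it with $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-homs} the Hom-complex is $k^{\min(a,b)+1}\to k^{\min(a,b+1)}$ in degrees $0$ and $1$. Its differential is $(\lambda_j)_{j\geq0}\mapsto(\lambda_j-\lambda_{j-1})_{j\geq1}$, where $\lambda_{b+1}=0$. For $a>b$ this is bijective. For $a\leq b$ it is onto and its kernel is the constant sequences. Evaluation at $\emptyset$ gives $\lambda_0$.
\end{proof}

\subsection{The obstruction groups}

\begin{lemma}\label{lemma-exact}
If $P$ is $G$-projective, then $\homm^*(P,\sN(G))$ is exact. Hence $\homm^*(P,\sI_{a,b}(G))$ can have cohomology only in degree $-b$ and, when $a\geq1$, in degree $-a$.
\end{lemma}

\begin{proof}
Passing to summands, we can take $P=GY$ and replace $\sN$ by the bar complex. For $f\in\homm^*(GY,G^n)$ set $\sigma f=Gf\circ\Delta Y\in\homm^*(GY,G^{n+1})$. Then $d_1\sigma f=f$ and $d_{i+1}\sigma f=\sigma d_if$. So $b\sigma f-\sigma bf=(-1)^nf$, and every cycle is a boundary.
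\end{proof}

The space $\sN_j(\two)$ has as a basis the words in $\two^j$ with no equal neighbours, so it has dimension $2$ for $j\geq1$. The complex $\sN(\two)$ is exact by Lemma \ref{lemma-exact} with $G=k[\two]$ and $P=k$. Thus all its differentials have rank $1$. Also $\sN_j(\emptyset)=0$ for $j\geq1$. We conclude that
\begin{equation}\label{eqn-table}
\begin{aligned}
\sI_{0,b}(\emptyset)&\simeq k, &\qquad \sI_{0,b}(\two)&\simeq k[b],\\
\sI_{a,b}(\emptyset)&\simeq 0, & \sI_{a,b}(\two)&\simeq k[a]\oplus k[b]\qquad(a\geq1).
\end{aligned}
\end{equation}

\begin{cor}\label{cor-recognition}
A formal complex $X$ satisfies $X(\emptyset)\simeq k$ and $X(\two)\simeq k[n]$ if and only if $n\geq0$ and $X$ is homotopy equivalent to $\sI_{0,n}$.
\end{cor}

\begin{proof}
Decompose $X$ by Lemma \ref{lemma-bars}. By \eqref{eqn-table}, the cohomology of $X(\two)$ is one-dimensional exactly when there is a single bar and it is of the form $\sI_{0,b}[s]$. Then $X(\emptyset)\simeq k[s]$ and $X(\two)\simeq k[b+s]$.
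\end{proof}

The next result is the key step. It bounds the obstruction groups for any comonad in terms of two complexes of vector spaces.

\begin{prps}\label{prps-vanishing}
Let $X,Y$ be formal complexes and let $G$ be a comonad with $\HH^r(X(G),Y(G))\neq0$. Then there are $S\in\{\emptyset,\two\}$ and integers $i,i'$ such that
\[ H^i(X(S))\neq0,\qquad H^{i'}(Y(S))\neq0,\qquad r\leq i'-i. \]
In particular, $\HH^r(X(G),X(G))=0$ for all $r>w(X)$.
\end{prps}

\begin{proof}
By Lemma \ref{lemma-bars} we can assume $X=\sI_{a,b}[s]$ and $Y=\sI_{c,e}[s']$. Let $i_0=-b-s$ be the lowest degree in which $X$ has a term. By \eqref{eqn-table} we have $H^{i_0}(X(\two))\neq0$. By \eqref{eqn-filter} there is $l\geq i_0$ such that $\homm^*(X^l(G),Y(G))$ has cohomology in degree $l+r$.

Suppose $X^l=\sN_j$ with $j\geq1$. Then $X^l(G)$ is $G$-projective. Comparing Lemma \ref{lemma-exact} with \eqref{eqn-table} gives $H^{l+r}(Y(\two))\neq0$. Take $S=\two$, $i=i_0$ and $i'=l+r$.

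Suppose $X^l=\sN_0$. Then $H^l(X(\emptyset))\neq0$. Let $i'=-c-s'$ be the highest degree in which $Y$ has a term, so that $l+r\leq i'$. If $c=0$, then $H^{i'}(Y(\emptyset))\neq0$, and we take $S=\emptyset$ and $i=l$. If $c\geq1$, then $H^{i'}(Y(\two))\neq0$, and we take $S=\two$ and $i=i_0$.
\end{proof}

\section{Uniqueness of convolutions}\label{section-uniqueness}

\subsection{Non-equivalent lifts}

Let $\Lambda$ be a DG-algebra and let $S$ be a finite set. Let $\B=\Lambda$ and let $\A$ be the disjoint union of copies of $\Lambda$ indexed by $S$. Let
\[ F_S\colon D(\Lambda)^S\to D(\Lambda) \]
be the direct sum functor. Both its adjoints are the diagonal functor, and its comonad is $k[S]\otimes\id$. So $X(F_SR)=X(S)\otimes\Lambda$ for any formal complex $X$.

The functor $F_\emptyset$ is spherical, since $T=\id$ and $D(\A)=0$. So is $F_\two$, since $T=[1]$ and $C[1]$ swaps the two factors.

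\begin{prps}\label{prps-counterexample}
Let $V$ be a bounded complex of finite-dimensional vector spaces with $H^i(V)\neq0\neq H^{i+r}(V)$. Let $\Lambda=k[\epsilon]/(\epsilon^2)$ with zero differential, and regard $V\otimes\Lambda$ as a complex in $D(\Lambda\text{-}\Lambda)$.
\begin{enumerate}
\item If $r\geq2$ and $\deg\epsilon=1-r$, then $V\otimes\Lambda$ has two non-isomorphic convolutions.
\item If $r\geq1$ and $\deg\epsilon=-r$, then it has a lift with a self-equivalence which is not homotopic to the identity.
\end{enumerate}
\end{prps}

\begin{proof}
Split $V$ into its cohomology and a contractible complex. This gives a map $u\colon V^i\to V^{i+r}$ which has rank one on cohomology and satisfies $d_Vu=ud_V=0$. Multiplication by $\epsilon$ is a closed endomorphism of the bimodule $\Lambda$. We construct twisted complexes of ordinary DG-bimodules, and pass to the bar category by the inclusion of \cite[\S3.2]{AL21}.

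(1): Both $\delta=d_V\otimes1$ and $\delta'=d_V\otimes1+u\otimes\epsilon$ define lifts. Let $h=\dim H^*(V)$. The cohomology of the first convolution has dimension $2h$. The second is an extension of $V\otimes1$ by $V\otimes\epsilon$ with connecting map $\pm u$, so its cohomology has dimension $2h-2$.

(2): The map $\id+u\otimes\epsilon$ is a self-equivalence of the lift $d_V\otimes1$. It acts non-trivially on the cohomology of the convolution.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm-criterion}
Let $X$ be a formal complex. The following are equivalent:
\begin{enumerate}
\item $w(X)\leq1$.
\item For every comonad $G$, the complex $X(G)$ has a lift, unique up to equivalence.
\item For every comonad $G$, all convolutions of $X(G)$ are isomorphic.
\item For every spherical functor $F$, all convolutions of $X(FR)$ are isomorphic.
\end{enumerate}
When they hold, the equivalences in (2) are unique up to homotopy for every $G$ if and only if $w(X)=0$.
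\end{theorem}

\begin{proof}
If $w(X)\leq1$, then $\HH^r(X(G),X(G))=0$ for $r\geq2$ by Prop.~\ref{prps-vanishing}. So (2) follows from Lemma \ref{lemma-obstruction}(1),(2). Next, (2) implies (3) by Lemmas \ref{lemma-obstruction}(4) and \ref{lemma-postnikov}, and (3) implies (4) trivially.

If $w(X)\geq2$, apply Prop.~\ref{prps-counterexample}(1) to $V=X(S)$ for the appropriate $S\in\{\emptyset,\two\}$. It shows that (4) fails for the spherical functor $F_S$.

If $w(X)=0$, the last assertion follows from Prop.~\ref{prps-vanishing} and Lemma \ref{lemma-obstruction}(3). If $w(X)=1$, it follows from Prop.~\ref{prps-counterexample}(2).
\end{proof}

The same method applies to some complexes which are not formal.

\begin{prps}\label{prps-resolutions}
Let $E=(P_n\to\dots\to P_0)$ be a complex in $\Hc$ with $P_j$ $G$-projective for $j\geq2$. Suppose that $\homm^*(P,E)$ is exact at $P_0,\dots,P_{n-2}$ for every $G$-projective $P$. Then $E$ has a lift, unique up to equivalence.
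\end{prps}

\begin{proof}
A map of length $r\geq2$ goes from some $P_j$ with $j\geq2$ to some $P_l$ with $l\leq n-2$. So $\HH^r(E,E)=0$ for $r\geq2$ by \eqref{eqn-filter}. Apply Lemma \ref{lemma-obstruction}.
\end{proof}

For $E=(FY\to FR\xrightarrow{\tr}\id)$ the hypotheses hold by Lemma \ref{lemma-exact}, since $FY$ is a summand of $FRFY$. This case is the DG-version of the main theorem of \cite{AL22}.

\section{Powers of the twist}\label{section-powers}

\subsection{Complexes which compute $T^n$}

Let $\sT=\sI_{0,1}=(\sG\xrightarrow{\tr}\id)$. Then $\sT^n(\emptyset)=k$ and $\sT^n(\two)\simeq k[n]$. By Cor.~\ref{cor-recognition} we have $\sT^n\simeq\sI_{0,n}$.

\begin{theorem}\label{thm-powers}
Let $X$ be a formal complex and let $n\geq0$. The following are equivalent:
\begin{enumerate}
\item $X(\emptyset)\simeq k$ and $X(\two)\simeq k[n]$.
\item For every comonad $G$, the complex $X(G)$ has a lift and all its convolutions are isomorphic to $T^n$.
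\item For every spherical functor $F$, some convolution of $X(FR)$ is isomorphic to $T^n$.
\end{enumerate}
When they hold, any two lifts of $X(G)$ are related by an equivalence which is unique up to homotopy. If moreover $X$ is a complex over $\Pc$, it contains at least $\binom nj$ copies of $\sG^j$ for each $j$.
\end{theorem}

\begin{proof}
Assume (1). Then $w(X)=0$, so Theorem \ref{thm-criterion} gives the existence and the uniqueness of the lift. By Cor.~\ref{cor-recognition} there is a homotopy equivalence $X\to\sT^n$. The complex $\sT^n(G)$ has a lift with convolution $T^n$, namely the $n$-th power of a lift of $\sT(G)$. By Prop.~\ref{prps-vanishing} we have $\HH^r(X(G),\sT^n(G))=0$ for $r\geq1$. By Lemma \ref{lemma-obstruction}(2),(4) any lift of $X(G)$ is homotopy equivalent to this lift of $\sT^n(G)$. This proves (2), and (2) clearly implies (3).

Assume (3), and take $F=F_\emptyset$ and $F=F_\two$ with $\Lambda=k$. There are no maps of non-zero degree between the terms of $X(S)$. By Lemma \ref{lemma-obstruction}, its only convolution is $X(S)$ itself. Hence (1) holds.

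Finally, let $X\simeq\sT^n$ be a complex over $\Pc$. Let $\chi_j$ be the number of copies of $\sG^j$ in even degrees minus the number in odd degrees. Evaluating on a set with $m$ elements gives $\sum_j\chi_jm^j=(1-m)^n$ for all $m\geq0$. So $\chi_j=(-1)^j\binom nj$.
\end{proof}

\noindent\textbf{NB:} By Lemmas \ref{lemma-hom-bars} and \ref{lemma-obstruction}(3), the isomorphism from the convolution of a lift to $T^n$ is canonical once we fix an identification $H^0(X(\emptyset))=k$.

\subsection{The complexes $\sK_n$}

The following is a truncation of the cobar construction on a curved coalgebra, with $\tr$ as the curvature.

\begin{defn}\label{defn-Kn}
For each sequence $c=(c_1,\dots,c_j)$ of positive integers with $j\geq0$ and $|c|=\sum c_i\leq n$, take a copy $\sG_c$ of $\sG^j$ in degree $j-2|c|$. Let $\sK_n$ be their direct sum. Its differential on $\sG_c$ is $\sum_{i=1}^j(-1)^{j-i}\partial_i$, where:
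\begin{itemize}
\item If $c_i=1$, then $\partial_i$ applies $\tr$ to the $i$-th factor. It lands in $\sG_{c'}$, where $c'$ is $c$ with $c_i$ deleted.
\item If $c_i\geq2$, then $\partial_i$ applies $\Delta$ to the $i$-th factor. It has one such component into each $\sG_{c'}$, where $c'$ is $c$ with $c_i$ replaced by a pair of positive integers of sum $c_i$.
\end{itemize}
\end{defn}

Thus $\sK_n$ contains $\binom nj$ copies of $\sG^j$, and $\sK_2=(\sG_{(2)}\to\sG_{(1,1)}\to\sG_{(1)}\to\id)$ evaluates to \eqref{eqn-AL}.

\begin{theorem}\label{thm-Kn}
$\sK_n$ is a formal complex which satisfies the conditions of Theorem \ref{thm-powers}.
\end{theorem}

\begin{proof}
Consider the square of the differential. Two operations on different factors occur in both orders. They occur with opposite signs, since each changes the number of factors by one. In the remaining terms $\Delta$ is applied to a factor with $c_i\geq2$, and then an operation is applied to one of the two new factors. Up to a common sign, these terms give $(\sG\tr-\tr\sG)\circ\Delta$, which replaces $c_i$ by $c_i-1$, and a copy of $(\sG\Delta-\Delta\sG)\circ\Delta$ for each splitting of $c_i$ into three parts. Both vanish by the comonoid axioms.

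Clearly $\sK_n(\emptyset)=k$. Define $\pi\colon\sK_n(\two)\to\sI_{0,n}(\two)$ to be the projection $k[\two^m]\to\sN_m(\two)$ on the summands with $c=(1,\dots,1)$, and zero on the others. On these summands the differential is $b$. All other components landing in them are degeneracies, which $\pi$ kills. So $\pi$ is a chain map. It respects the filtrations of the source by $|c|$ and of the target by the index of $\sN_m$.

Consider the graded piece with $|c|=m\geq1$. Its basis elements are pairs of a sequence $c$ and a word $(x_1,\dots,x_j)\in\two^j$. Let $s\in\two^m$ be the word which repeats each $x_i$ exactly $c_i$ times. Let $J\subset\{1,\dots,m-1\}$ be the set of proper partial sums of $c$. The basis then consists of all pairs $(s,J)$ where $J$ contains every $l$ with $s_l\neq s_{l+1}$. The differential preserves $s$ and adds an element $l$ to $J$, with the sign $(-1)^{\#\{l'\in J\,:\,l'>l\}}$.

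The part with a fixed $s$ is therefore a Koszul complex. Up to a shift, it is a tensor product of copies of $k\xrightarrow{\sim}k$, one for each $l$ with $s_l=s_{l+1}$. It is acyclic unless $s$ has no equal neighbours. In that case it is a single vector, which $\pi$ sends to the basis vector $s$ of $\sN_m(\two)$. So $\pi$ is a quasi-isomorphism, and $\sK_n(\two)\simeq k[n]$ by \eqref{eqn-table}.
\end{proof}

This proves Theorem \ref{thm-intro-powers}. Taking for $G$ the comonad $LF$, or the monads $RF$ and $FL$, we get the same result for all powers of the dual co-twist, the co-twist and the dual twist. For $n=2$ the resulting complexes are, up to signs, those underlying the four twisted complexes of \cite[Theorem 4.2]{AL21}.

\subsection{Arbitrary formal complexes}

Set $T_{0,b}=T^b$. For $1\leq a\leq b$ let $T_{a,b}$ be the cone of $p^{\,b-a+1}T^{a-1}\colon T^{a-1}\to T^b$.

\begin{theorem}\label{thm-all-lift}
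Let $X$ be a formal complex whose decomposition in Lemma \ref{lemma-bars} has the bars $\sI_{a_\nu,b_\nu}[s_\nu]$. For every comonad $G$, the complex $X(G)$ has a lift with convolution $\bigoplus_\nu T_{a_\nu,b_\nu}[s_\nu]$. If $w(X)\leq1$, this is its only convolution.
\end{theorem}

\begin{proof}
A summand $\sN_j\xrightarrow{\id}\sN_j$ has a lift with zero convolution. So it suffices to treat one bar $\sI_{a,b}$. By Theorem \ref{thm-powers}, $\sI_{0,b}(G)$ has a lift $\bE$ with convolution $T^b$. Let $a\geq1$. The terms of $\bE$ in degrees greater than $-a$ form a lift $\bE'$ of $\sI_{0,a-1}(G)$, and the other terms form a lift of $\sI_{a,b}(G)$. The convolution of the latter is the cone of the inclusion $\bE'\to\bE$.

This inclusion lifts a formal chain map $\sI_{0,a-1}\to\sI_{0,b}$, while $p^{\,b-a+1}T^{a-1}$ comes from a lift of a formal chain map $\sT^{a-1}\to\sT^b$. Both chain maps evaluate to the identity at $\emptyset$. Normalise the homotopy equivalences $\sI_{0,m}\simeq\sT^m$ to do the same. By Lemma \ref{lemma-hom-bars} they identify the two chain maps up to homotopy. By Prop.~\ref{prps-vanishing} we have $\HH^r(\sI_{0,a-1}(G),\sI_{0,b}(G))=0$ for $r\geq1$. So by Lemma \ref{lemma-obstruction}(3) the two lifted maps are identified as well, and the cone is $T_{a,b}$. The last assertion is Theorem \ref{thm-criterion}.
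\end{proof}

\section{Spherical functors}\label{section-spherical}

In this section $F$ is given by an $\A$- and $\B$-perfect bimodule, $\Hc=D(\B\text{-}\B)$ and $\K=K^b(\Hc)$. The monad $FL$ is left dual to $FR$ via the maps
\[ \id\to FL\to FRFL\qquad\text{and}\qquad FLFR\to FR\to\id. \]
By the triangle identities, the maps $\act\colon\id\to FL$, $F\act L$, $F\tr L$ and $F\tr R$ are compositions of these two maps with $\tr$ and $\Delta$. So the following notion captures all the maps between words in $FR$ and $FL$ which are built from units and counits.

\begin{defn}
A \emph{mixed complex} $X$ is a bounded complex over the free additive monoidal category on a comonoid $\sG$ and a left dual $\sM$ of it. Setting $\sG=FR$ and $\sM=FL$ gives a complex $X(F)$ in $\Hc$. Setting $\sG=\sM=k[S]$ with the standard pairing gives $X(S)$. The width $w(X)$ is defined as before.
\end{defn}

We have $X(F_S)=X(S)\otimes\Lambda$. Let $\sT'=(\id\to\sM)$, with $\id$ in degree $0$, be the left dual of $\sT$.

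\subsection{Reduction to formal complexes}

\begin{lemma}\label{lemma-invertible}
If $F$ is spherical, then $\sT(F)$ is invertible in $\K$ and its inverse is $\sT'(F)$.
\end{lemma}

\begin{proof}
The isomorphisms \eqref{eqn-spherical} split the triangles $L\to RFL\to CL[1]$ and $LT[-1]\to LFR\to L$. Hence the maps
\[ (R\act,\ \act L)\colon R\oplus L\to RFL\qquad\text{and}\qquad(\tr R,\ L\tr)\colon LFR\to R\oplus L \]
are isomorphisms. The product $\sT(F)\sT'(F)$ is the complex $FR\to FRFL\oplus\id\to FL$. Identify $FRFL$ with $FR\oplus FL$ by the first isomorphism. Then the components $FR\to FR$ and $FL\to FL$ of the differentials are $\pm\id$, and cancelling them leaves $\id$. The second isomorphism does the same for $\sT'(F)\sT(F)=(FR\to FLFR\oplus\id\to FL)$.
\end{proof}

\begin{prps}\label{prps-reduction}
For every mixed complex $X$ there are $N\geq0$ and a formal complex $X'$ such that $X(F)\,\sT(F)^N\simeq X'(FR)$ in $\K$ for all spherical $F$.
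\end{prps}

\begin{proof}
\emph{Step 1: a model for formal complexes.} Let $\Sc$ be the homotopy category of bounded complexes of finitely generated free graded $k[t]$-modules. It is monoidal under $\otimes_{k[t]}$. Write $\Oc(n)$ for the free modules of rank one, indexed so that $t$ is a map $\Oc(n)\to\Oc(n+1)$. The Koszul complex $m=(\Oc(-1)\xrightarrow{t}\Oc)$ is a DG-algebra. So its dual $g=(\Oc\to\Oc(1))$, in degrees $0$ and $1$, is a comonoid with left dual $m$. All this holds strictly, on the level of complexes.

Evaluating at $g$ and totalising is an exact monoidal functor $K^b(\Pc^\natural)\to\Sc$. It sends $\sT$ to $\Oc(1)$ and the inclusion $\id\to\sT$ to $\pm t$. By Lemma \ref{lemma-bars} the complexes $\sT^n\simeq\sI_{0,n}$ generate $K^b(\Pc^\natural)$. By Lemma \ref{lemma-hom-bars} the functor is bijective on the graded Homs between them. So it identifies $K^b(\Pc^\natural)$ with the triangulated subcategory $\Sc_+\subset\Sc$ generated by the $\Oc(n)$ with $n\geq0$. Evaluation at $FR$ becomes an exact monoidal functor $\Phi_+\colon\Sc_+\to\K$, which sends the comonoid $g$ to $FR$ and $\Oc(1)$ to $\sT(F)$.

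\emph{Step 2: $\Phi_+$ extends to a monoidal functor $\Phi\colon\Sc\to\K$.} Regard $\K$ as a left $\Sc_+$-module category via $\Phi_+$. Let $\mathcal{F}$ be the category of $\Sc_+$-module functors $\Sc\to\K$. The category $\Sc$ is the increasing union of the free rank one $\Sc_+$-modules $\Sc_+\Oc(-N)$. A module functor on $\Sc_+\Oc(-N)$ is determined by its value at $\Oc(-N)$, which is arbitrary. In these terms, restriction from $N+1$ to $N$ is left multiplication by $\sT(F)$. This is an equivalence by Lemma \ref{lemma-invertible}. Hence evaluation at $\Oc$ is an equivalence $\mathcal{F}\to\K$.

Now $\Sc$ acts on $\mathcal{F}$ on the left by $(Y\Psi)(Z)=\Psi(ZY)$, and $\K$ acts on the right by $(\Psi E)(Z)=\Psi(Z)E$. These actions commute. We get a left action of $\Sc$ on $\K$ which commutes with right multiplication, that is, a monoidal functor $\Phi\colon\Sc\to\K$. Evaluation at $\Oc$ is a map of $\Sc_+$-$\K$-bimodule categories, so $\Phi$ extends $\Phi_+$.

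\emph{Step 3.} Both $\Phi(m)$ and $FL$ are left duals of $\Phi(g)=FR$, so they are isomorphic compatibly with the duality maps. Thus $\Phi$, applied termwise, takes $X(g)$ to $X(F)$. Here the terms of $X(F)$ are viewed as objects of $\K$ concentrated in degree $0$.

Choose $N$ so that all the terms of $X(g)\Oc(N)$ lie in $\Sc_+$. Let $X'\in\Sc_+\simeq K^b(\Pc^\natural)$ be its totalisation. This does not depend on $F$, and the filtration by terms makes it a convolution of $X(g)\Oc(N)$ in $\Sc_+$. Apply the exact functor $\Phi_+(-)\,\sT(F)^{-N}$. We see that $X'(FR)\,\sT(F)^{-N}$ is a convolution of $X(F)$ in $\K$. The object of $\K$ given by $X(F)$ itself is another one. There are no maps of non-zero degree in $\K$ between complexes concentrated in degree $0$. So the two convolutions are isomorphic, by Lemmas \ref{lemma-obstruction} and \ref{lemma-postnikov} applied to the DG-category of bounded complexes over $\Hc$.
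\end{proof}

\subsection{The criterion for mixed complexes}

\begin{theorem}\label{thm-mixed}
Let $X$ be a mixed complex. The following are equivalent:
\begin{enumerate}
\item $w(X)\leq1$.
\item For every spherical $F$, the complex $X(F)$ has a lift, unique up to equivalence.
\item For every spherical $F$, all convolutions of $X(F)$ are isomorphic.
\end{enumerate}
If $X(\emptyset)\simeq k$ and $X(\two)\simeq k[n]$ for some $n\in\mathbb{Z}$, then this convolution is $T^n$.
\end{theorem}

\begin{proof}
Let $N$ and $X'$ be as in Prop.~\ref{prps-reduction}. Taking $F=F_\emptyset$ and $F=F_\two$ with $\Lambda=k$ gives $X'(\emptyset)\simeq X(\emptyset)$ and $X'(\two)\simeq X(\two)[N]$. So $w(X')=w(X)$.

Let $\id_t$ be the object $\id[t]$ of $\Hc$, viewed as a complex concentrated in degree $0$. Then
\[ \HH^r(E,E')\simeq\bigoplus_t\homm_\K\bigl(E,\ \id_tE'[r]\bigr). \]
This does not change when $E$ and $E'$ are multiplied on the right by the same invertible object of $\K$. By Lemma \ref{lemma-invertible} and Prop.~\ref{prps-vanishing}, for spherical $F$ we therefore have
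\[ \HH^r(X(F),X(F))\simeq\HH^r(X'(FR),X'(FR))=0\qquad\text{for }r>w(X). \]
The equivalence of (1), (2) and (3) now follows as in the proof of Theorem \ref{thm-criterion}.

Under the last hypothesis, Cor.~\ref{cor-recognition} gives $X'\simeq\sT^{n+N}$. So $X(F)$ is homotopy equivalent to $\sT(F)^n$ if $n\geq0$, and to $\sT'(F)^{-n}$ if $n<0$. These complexes have lifts with convolutions $T^n$ and $T'^{\,-n}\simeq T^n$. We conclude by Lemma \ref{lemma-obstruction}(2),(4).
\end{proof}

In particular, any product of copies of $\sT(F)$ and $\sT'(F)$ has a unique convolution when $F$ is spherical. The hypothesis that $F$ is spherical cannot be dropped from the theorem:

\begin{exmpl}\label{exmpl-nonspherical}
Let $Y$ be the cone of the coevaluation map $\id\to\sT\sT'$ and let $X=Y\oplus Y[2]$. The complexes $Y(\emptyset)$ and $Y(\two)$ are acyclic, so $w(X)=0$. Let $S$ have three elements. Then $\sT(S)\simeq k^2[1]$, so $Y(S)\simeq k^3$. By Prop.~\ref{prps-counterexample}(1) with $r=2$, the complex $X(F_S)$ has two non-isomorphic convolutions.
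\end{exmpl}

\begin{thebibliography}{AL22}
\bibitem[AG]{AG} F.~Abell\'an and J.~G\"odicke, \emph{Sphericalization and the universal spherical adjunction}, arXiv:2605.15037.
\bibitem[AL17]{AL17} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.
\bibitem[AL21]{AL21} R.~Anno and T.~Logvinenko, \emph{Bar category of modules and homotopy adjunction for tensor functors}, arXiv:1612.09530.
\bibitem[AL22]{AL22} R.~Anno and T.~Logvinenko, \emph{On uniqueness of $\mathbb{P}$-twists}, arXiv:1711.06649.
\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. \textbf{181} (1990), 669--683.
\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I, $\mathfrak{sl}(2)$ case}, arXiv:math/0701194.
\bibitem[Chr]{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.
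\bibitem[EM]{EM} S.~Eilenberg and J.~C.~Moore, \emph{Foundations of relative homological algebra}, Mem. Amer. Math. Soc. \textbf{55} (1965).
\bibitem[GHM]{GHM} B.~Gammage, J.~Hilburn and A.~Mazel-Gee, \emph{Perverse schobers and 3d mirror symmetry}, arXiv:2202.06833.
\bibitem[Hog]{Hog} M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.
\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[Mac]{Mac} S.~Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.
\bibitem[Orl]{Orl} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.
\bibitem[RV]{RV} E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. \textbf{286} (2016), 802--888.
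\bibitem[TT]{TT} D.~Toledo and Y.~L.~L.~Tong, \emph{A parametrix for $\bar\partial$ and Riemann--Roch in \v{C}ech theory}, Topology \textbf{15} (1976), 273--301.
\end{thebibliography}

\end{document}
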